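\documentclass[11pt,reqno]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbf P}
\newcommand{\Pch}{\mathcal P^{ch}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\oms}{\omega^{\blacklozenge}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
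\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The polysimplicial unit chiral operad]{The homology of the polysimplicial\\ unit chiral operad: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder, Gui and Young proved that the dg operad of chiral operations on the
shifted canonical sheaf of $\Aff^n$, in their polysimplicial model, has the Lie
operad as its homology, and so receives a quasi-isomorphism from the
Lie-infinity operad.

We give a short proof of this theorem, for every $n$ and over every field of
characteristic zero. We work modulo torsion for the differential operators with
constant coefficients. Modulo torsion the model is a complex of sums of delta
modules, so the homology of the operad is measured by the rank of the coherent
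cohomology of configuration space. One exact sequence bounds this rank, and
iterated residues attain the bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The first example of a chiral algebra on a curve is the canonical sheaf, with
the residue as its bracket. Beilinson and Drinfeld showed that all chiral
operations on this sheaf are built from the residue, and that they form the Lie
operad \cite[Theorem 3.1.5]{BD}.

For $n\geq2$ the configuration spaces of $\Aff^n$ have higher coherent
cohomology, and chiral operations have to be defined on derived sections. One
can do this without choosing a model \cite{FG}, or with an explicit one
\cite{FGY,GWW}. Felder, Gui and Young \cite{FGY} use polynomial forms on products
of simplices, and their main theorem is that the result of Beilinson and Drinfeld
survives in this model up to homotopy.

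Their proof first determines the cohomology of the model as a $\cD$-module, by a
spectral sequence, and writes down a basis. It then constructs homotopies between
chiral operations from normal forms indexed by tuples of trees. Finally it
identifies the answer with the Lie operad through a de Rham computation and the
Arnold relations. The purpose of this paper is to show that the theorem needs
none of these steps.

\subsection{Overview}
Let $\bP^k$ be the polysimplicial model of $R\Gamma(\Conf_k(\Aff^n),\cO)$, let
$\oms=\omega_{\Aff^n}[n-1]$, and let $\Delta:\Aff^n\to(\Aff^n)^k$ be the diagonal.
The \emph{unit chiral operad} has components
\[
\Pch(k)=\Hom_{\cD}\bigl(\bP^k\ox_{\cO}(\oms)^{\boxtimes k},\,\Delta_*\oms\bigr).
\]
The definitions are recalled in Sections \ref{sec:model} and \ref{sec:main}. We
prove the following.

\begin{thm*}[Theorems \ref{thm:homology} and \ref{thm:linf}]
There is an isomorphism of operads $\Lie\cong H(\Pch)$, and a quasi-isomorphism
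of dg operads $\Lie_\infty\xrightarrow{\sim}\Pch$.
\end{thm*}

After dividing by translations, $\Delta_*\oms$ becomes the delta module $\delta$
at the origin of a vector space. It is free of rank one over the polynomial ring
$\Lambda$ of differential operators with constant coefficients. The proof has
three steps.

\subsubsection*{Injectivity}
A map to $\delta$ kills all $\Lambda$-torsion. Modulo $\Lambda$-torsion, a
rational function with linear denominators is supported at the origin. By
Kashiwara's lemma, $\Hom(-,\delta)$ is therefore exact on all subquotients of the
model. Hence the dimensions of the homology groups of $\Pch(k)$ are the
$\Lambda$-ranks of the cohomology groups of the model (\S\ref{sec:inj}).

\subsubsection*{The upper bound}
When a $k$th point is added to a configuration, it has to avoid $k-1$ disjoint
diagonals. Sections that extend across these diagonals are torsion, so the rank
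grows by a factor of at most $k-1$. It follows that $H(\Pch(k))$ lies in degree
zero and has dimension at most $(k-1)!$ (Section \ref{sec:rank}).

\subsubsection*{Residues}
There are $(k-1)!$ iterated residues that are visibly independent
(\S\ref{sec:pairing}), so the residue generates the homology. In arity three
there are three composites of the residue in a space of dimension two. Symmetry
forces the relation between them to be the Jacobi identity (\S\ref{sec:end}).

\subsection{Relation to earlier work}
The theorem is due to \cite{FGY}, and we know of no other earlier proof for
$n\geq2$. From that paper we take only what is needed to state the theorem,
namely the construction of the dg operad $\Pch$. That construction uses a tensor
factorization of the model, of which we include a short proof
(Corollary \ref{cor:factor}). We do not recover the explicit basis of the
cohomology of the model found in \cite[\S6]{FGY}.

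A remark in \cite[\S7.1]{FGY}, which refers to \cite{BD}, suggests looking for a
category of $\cD$-modules in which $\Delta_*\omega$ is injective.
Proposition \ref{prop:inj} supplies one. The idea of separating off the
$\Lambda$-torsion of a ring of rational functions is that of Brion and Vergne:
Lemma \ref{lem:B} is a weak form of \cite[Theorem 1 and its proof]{BV}, and we
prove it directly.

Adding one point at a time goes back to \cite{FN}, and is also the method of
\cite[\S6]{FGY}. Much finer information than our rank bound is available, on the
local cohomology of subspace arrangements \cite{AGZ} and on the Dolbeault
cohomology of configuration spaces \cite{Yang,LYZ}; we do not use it. The proof
of Proposition \ref{prop:model} is a version of the Jouanolou argument, cf.\
\cite[\S4.1.3]{BD} and \cite{GWW}. The pairing of residues with propagators in
Lemma \ref{lem:pairing} appears in \cite[\S5.2, \S7.3]{FGY}, and for $n=1$ in
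\cite{SV}.

Apart from basic sheaf cohomology, the outside results we use are Kashiwara's
lemma for a point (stated in \S\ref{sec:inj}) and two standard facts about the
Lie operad (stated in \S\ref{sec:theorem}).

\subsection{Notations}
\begin{enumerate}[-]
\item $\kk$ is a field of characteristic zero, and $n,k\geq1$.
\item $z_i^r$, with $1\leq i\leq k$ and $1\leq r\leq n$, are the coordinates on
$(\Aff^n)^k$. We write $\cO$ for the ring they generate, and also for structure
sheaves. $\cD$ is the ring of differential operators on $(\Aff^n)^k$.
\item $E_k$ is the set of \emph{edges}, i.e.\ of two-element subsets of
$\{1,\dots,k\}$.
\item $z_e^r=z_{ij}^r=z_i^r-z_j^r$ for an edge $e=\{i,j\}$ with $i<j$.
\item Unadorned tensor products are over $\kk$.
\end{enumerate}

\section{The polysimplicial model}\label{sec:model}

\subsection{The model $\bP$}
For $E\subset E_k$ let
\[
\Omega^E=\kk[u_e^r,\dd u_e^r]_{e\in E}^{1\leq r\leq n}\Big/
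\Bigl\langle\,\sum_r u_e^r-1,\ \sum_r\dd u_e^r\Bigr\rangle_{e\in E}
\]
be the dg algebra of polynomial forms on a product of $(n-1)$-simplices, one for
each edge in $E$. Let $\bP^E$ consist of those
\[
\tau\in\cO[1/z_e^r]_{e\in E}^{1\leq r\leq n}\ox\Omega^E
\]
that satisfy the \emph{boundary conditions}: for every $e\in E$ and every $r$,
the pullback of $\tau$ to the face $u_e^r=0$ has no pole along $z_e^r=0$. This is
a dg commutative algebra for the de Rham differential $\dd$ in the variables $u$.
The ring $\cD$ acts on the coefficients and commutes with $\dd$. The
\emph{polysimplicial model} is $\bP^k:=\bP^{E_k}$, and $\bP^{k,q}$ denotes its
$q$-forms.

\subsection{Local form of the model}
For a map $\rho:E\to\{1,\dots,n\}$ put $f_\rho=\prod_{e\in E}z_e^{\rho(e)}$.
Eliminating the $u_e^{\rho(e)}$ gives a basis of $\Omega^E$ consisting of the
monomials $m$ in the variables $u_e^r,\dd u_e^r$ with $r\neq\rho(e)$. Let $g_m$
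be the product of those $z_e^r$ for which $u_e^r$ or $\dd u_e^r$ occurs in $m$.

\begin{lem}\label{lem:local}\leavevmode
\begin{enumerate}[(1)]
\item The $f_\rho$ generate the unit ideal of the ring of $0$-forms in $\bP^E$.
\item For each $\rho$ we have
$\bP^E[1/f_\rho]=\bigoplus_m\cO[1/(f_\rho g_m)]\,m$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $u_e^r/z_e^r$ lies in $\bP^E$, and
\[
1=\prod_e\sum_r u_e^r=\sum_\rho f_\rho\prod_e u_e^{\rho(e)}/z_e^{\rho(e)}.
\]
This proves (1). Inverting $f_\rho$ removes the boundary conditions with
$r=\rho(e)$ and leaves the others unchanged, because the linear forms $z_e^r$ are
pairwise non-proportional. For $r\neq\rho(e)$, pullback to $u_e^r=0$ kills the
monomials containing $u_e^r$ or $\dd u_e^r$, and keeps the others linearly
independent. So the boundary condition for $(e,r)$ says that the coefficient of
$m$ may have a pole along $z_e^r=0$ only if $z_e^r$ divides $g_m$. This is (2).
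\end{proof}

The following consequence is needed only to define operadic composition.

\begin{cor}\label{cor:factor}
For disjoint $E,E'\subset E_k$, multiplication
$\bP^E\ox_\cO\bP^{E'}\to\bP^{E\sqcup E'}$ is an isomorphism.
\end{cor}

\begin{proof}
The map is linear over the $0$-forms of its source, in which the products
$f_\rho f_{\rho'}$ generate the unit ideal by Lemma \ref{lem:local}(1). It becomes
an isomorphism on inverting any one of these products, by
Lemma \ref{lem:local}(2).
\end{proof}

\subsection{Translation invariant version}\label{sec:inv}
Take $y^r=z_1^r$ and $x_i^r=z_i^r-z_1^r$, $2\leq i\leq k$, as coordinates, and
put $x_1^r=0$. Let $R_k=\kk[x_i^r]$, and let $B_k$ be obtained from $R_k$ by
inverting all the $z_e^r$. Then
\[
\Conf_k(\Aff^n)=\Aff^n\times U_k,\qquad \bP^k=\kk[y]\ox\bP_\circ^k,
\]
where $U_k$ is open in $\Spec R_k$ and $\bP_\circ^k=\bP^k\cap(B_k\ox\Omega^{E_k})$.
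The Weyl algebra $D_k=\kk[x_i^r,\del_{x_i^r}]$ acts on $\bP_\circ^k$.
Lemma \ref{lem:local} holds for $\bP_\circ^k$, with $R_k$ in place of $\cO$ and
the same proof.

\begin{prop}\label{prop:model}
$H^q(\bP_\circ^k)\cong H^q(U_k,\cO)$ as $D_k$-modules, for every $q$.
\end{prop}

\begin{proof}
The affine open sets $\{f_\rho\neq0\}$, for $\rho:E_k\to\{1,\dots,n\}$, have
union $U_k$. For an $R_k$-module $M$ let $\check C(M)$ be the ordered \v Cech
complex
\[
\prod_\rho M[1/f_\rho]\to\prod_{\rho<\rho'}M[1/(f_\rho f_{\rho'})]\to\cdots,
\]
so that $\check C(R_k)$ computes $H^\bullet(U_k,\cO)$. We show that both of the
$D_k$-linear maps of bounded complexes
\[
\bP_\circ^k\longrightarrow\Tot\check C(\bP_\circ^k)\longleftarrow\check C(R_k)
\]
are quasi-isomorphisms. Each $\bP_\circ^{k,q}$ is a module over the ring
$\bP_\circ^{k,0}$, in which the $f_\rho$ generate the unit ideal. Hence
$\check C(\bP_\circ^{k,q})$ is a resolution of $\bP_\circ^{k,q}$, which settles
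the first map.

For the second map, since localization is exact, it suffices to show that each
inclusion $R_k[1/f_\rho]\to\bP_\circ^k[1/f_\rho]$ is a quasi-isomorphism. Let
$\iota$ be the odd derivation, linear over the coefficients, with
$\iota(\dd u_e^r)=u_e^r$ and $\iota(u_e^r)=0$ for $r\neq\rho(e)$. Both $\dd$ and
$\iota$ send a monomial $m$ to a combination of monomials with the same $g_m$ and
the same polynomial degree. So $\iota$ preserves $\bP_\circ^k[1/f_\rho]$, by
Lemma \ref{lem:local}(2). As $\dd\iota+\iota\dd$ multiplies $m$ by its polynomial
degree, the summands with $m\neq1$ form an acyclic complex. The summand with
$m=1$ is $R_k[1/f_\rho]$.
\end{proof}

\section{Main result: The homology of the unit chiral operad}\label{sec:main}

\subsection{The operad}\label{sec:operad}
We recall the dg operad $\Pch$ of \cite[\S3.2, \S4]{FGY}. It has $\Pch(0)=0$, and
for $k\geq1$ the space $\Pch(k)$ consists of the maps of right $\cD$-modules
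\[
\bP^k\ox_\cO(\oms)^{\boxtimes k}\to\Delta_*\oms .
\]
The differential is precomposition with $\dd$.

We trivialize the canonical sheaf by the standard volume form, and pass to left
modules by $\del\mapsto-\del$. The source then becomes $\bP^k[k(n-1)]$. The target
becomes the module with one generator $\eps$, in cohomological degree $1-n$, and
relations
\[
(z_i^r-z_j^r)\,\eps=0,\qquad \Bigl(\sum_i\del_{z_i^r}\Bigr)\eps=0 .
\]
A permutation $\sigma$ acts on operations by conjugation. It permutes the labels
of the variables $z_i^r$ and $u_e^r$, it fixes $\eps$, and it contributes the
Koszul sign $\sgn(\sigma)^{n-1}$ on the source.

In the coordinates of \S\ref{sec:inv} the target is $\kk[y]\ox\delta$, where
$\delta=D_k/\sum_{i,r}D_k\,x_i^r$ is generated by $\eps$. A $\cD$-linear map
$\kk[y]\ox\bP_\circ^k\to\kk[y]\ox\delta$ commutes with the $y^r$ and preserves the
common kernel of the $\del_{y^r}$. It is therefore the $\kk[y]$-linear extension
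of a $D_k$-linear map $\bP_\circ^k\to\delta$. Thus, in homological degree $p$,
\begin{equation}\label{eq:reduced}
\Pch_p(k)=\Hom_{D_k}\bigl(\bP_\circ^{k,\,p+(k-1)(n-1)},\,\delta\bigr).
\end{equation}

Let $\nu\in\Pch(k-1)$, $\kappa\in\Pch(2)$ and $1\leq i<k$. We write
$\nu\bullet_i\kappa\in\Pch(k)$ for the composite in which $\kappa$ receives the
inputs $i$ and $k$, and its output becomes the $i$th input of $\nu$. By
Corollary \ref{cor:factor} it is specified on products $\beta\alpha$, where
$\alpha\in\bP^2$ is written in the variables labelled $i$ and $k$, and
$\beta\in\bP^{E}$ with $E=E_k\setminus\{\{i,k\}\}$. One applies $\kappa$ to
$\alpha$, and uses the Leibniz rule to move the derivatives occurring in
$\kappa(\alpha)$ outside the product with $\beta$. One then restricts to the
diagonal by the substitution
\[
\bP^E\to\bP^{k-1},\quad\beta\mapsto\bar\beta,\qquad
z_k^r\mapsto z_i^r,\quad u_{\{j,k\}}^r\mapsto u_{\{j,i\}}^r,
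\]
and applies $\nu$, pushed forward along that diagonal. General composites are
defined in the same way, with any subset of the inputs in place of $\{i,k\}$. We
shall use only two cases of this rule, in which no derivatives occur:
\begin{enumerate}[(C1)]
\item if $\kappa(\alpha)=0$, then $(\nu\bullet_i\kappa)(\beta\alpha)=0$;
\item if $\kappa(\alpha)=\eps$ and $\nu(\bar\beta)=t\eps$ with $t\in\kk$, then
$(\nu\bullet_i\kappa)(\beta\alpha)=\pm t\eps$.
\end{enumerate}

\subsection{Propagators and the residue}\label{sec:residue}
For an edge $e=\{i,j\}$ with $i<j$, the \emph{propagator} is
\[
P_{ij}=\frac{\dd u_e^1\cdots\dd u_e^{n-1}}{z_e^1\cdots z_e^n}\in\bP_\circ^{k,n-1}.
\]
Its numerator has top degree on the simplex labelled $e$. So $P_{ij}$ is closed,
and it vanishes on the faces $u_e^r=0$, as the boundary conditions require.

For $k=2$ write $x^r=x_2^r$. Taking the polar part in every variable is a
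$D_2$-linear map
\[
\pol:B_2\to\bigotimes_{r=1}^n\kk[x^r,1/x^r]\big/\kk[x^r]\cong\delta,
\qquad \frac1{x^1\cdots x^n}\mapsto\eps .
\]
The \emph{residue} $\mu\in\Pch_0(2)$ is $\pol\ox\int$, where $\int$ integrates top
forms over the simplex. We rescale it by a nonzero constant so that
\begin{equation}\label{eq:mu}
\mu(P_{12})=\eps,\qquad \mu(1)=0 .
\end{equation}
Up to that constant it is the operation $\mu_2$ of \cite{FGY}. It is a cycle.
Indeed, by Stokes' theorem $\int\dd\tau$ is a signed sum of integrals of $\tau$
over the faces $u^r=0$. The $r$th of these has no pole along $x^r=0$, and so is
killed by $\pol$.

\subsection{The main theorem}\label{sec:theorem}

\begin{thm}[\cite{FGY}]\label{thm:homology}
Sending the Lie bracket to $[\mu]$ defines an isomorphism of operads
$\Lie\cong H(\Pch)$. In particular $H(\Pch)$ is concentrated in degree zero.
\end{thm}

We prove this in Section \ref{sec:proof}. The two facts we use about the Lie
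operad are the following; see \cite{GK} and \cite[\S10.1, \S13.2]{LV}. First,
$\dim\Lie(k)=(k-1)!$. Second, $\Lie$ is the homology of the dg operad
$\Lie_\infty$. As a graded operad the latter is free on skew-symmetric generators
$\ell_p$, $p\geq2$, of arity $p$ and degree $p-2$. The class of $\ell_2$ is the
Lie bracket, $\dd\ell_p$ is a sum of composites of earlier generators, and
$\dd\ell_3$ is the Jacobiator of $\ell_2$ up to sign.

\begin{thm}[\cite{FGY}]\label{thm:linf}
There is a quasi-isomorphism of dg operads $\Lie_\infty\xrightarrow{\sim}\Pch$.
\end{thm}

\begin{proof}
This follows from Theorem \ref{thm:homology} by the usual obstruction argument.
Send $\ell_2$ to the skew-symmetrization of $\mu$, which represents $[\mu]$. Let
$p\geq3$, and suppose that images of $\ell_2,\dots,\ell_{p-1}$ have been chosen
compatibly with the differentials. The image of $\dd\ell_p$ is then a
skew-symmetric cycle of degree $p-3$. It is a boundary: for $p=3$ because $[\mu]$
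satisfies the Jacobi identity, and for $p>3$ because $H_{p-3}(\Pch)=0$. Send
$\ell_p$ to the skew-symmetrization of a primitive. The resulting map of dg
operads induces on homology the isomorphism of Theorem \ref{thm:homology}.
\end{proof}

\section{Cohomology of configuration space modulo torsion}\label{sec:rank}

Let $\Lambda=\Lambda_k=\kk[\del_{x_i^r}]\subset D_k$ be the commutative ring of
operators with constant coefficients. From now on \emph{torsion} means
$\Lambda$-torsion, and the \emph{rank} of a $\Lambda$-module $M$ is
\[
\rk M=\dim_{\Frac\Lambda}\bigl(\Frac\Lambda\ox_\Lambda M\bigr).
\]
The ring $\Lambda$ is unchanged by linear changes of the coordinates $x_i^r$. It
acts on the structure sheaf by sheaf endomorphisms, and hence on all the
cohomology groups below, compatibly with the maps between them.

\begin{prop}\label{prop:rank}
The rank of $H^q(U_k,\cO)$ is at most $(k-1)!$ if $q=(k-1)(n-1)$, and is zero
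otherwise.
\end{prop}

\begin{proof}
Call this rank $h_k^q$. Since $U_1$ is a point and $\Lambda_1=\kk$, the statement
holds for $k=1$. It is therefore enough to show, for $k\geq2$, that
\begin{equation}\label{eq:recursion}
h_k^q\leq(k-1)\,h_{k-1}^{\,q-(n-1)} .
\end{equation}
Let $Y=U_{k-1}\times\Aff^n$, with coordinates $x_k^r$ on the second factor. The
complement of $U_k$ in $Y$ is the union of the closed subvarieties
$Z_i=\{x_k=x_i\}$, $1\leq i<k$. These are disjoint, since the first $k-1$ points
are distinct. The long exact sequence of cohomology with supports
\cite[\S1]{Har} thus contains
\[
H^q(Y,\cO)\longrightarrow H^q(U_k,\cO)\longrightarrow
\bigoplus_{i=1}^{k-1}H_{Z_i}^{q+1}(Y,\cO).
\]
The left-hand term is $H^q(U_{k-1},\cO)\ox\kk[x_k]$. It is torsion, because
$\del_{x_k^1}$ acts locally nilpotently.

Now fix $i$, and replace the coordinates $x_k^r$ by $w^r=x_k^r-x_i^r$. Then
$Z_i=U_{k-1}\times\{0\}$ and $\Lambda_k=\Lambda_{k-1}\ox\kk[\del_w]$. The local
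cohomology sheaves of $\cO$ along $Z_i$ are computed by tensoring $\cO_{U_{k-1}}$
with the $n$ complexes $\kk[w^r]\to\kk[w^r,1/w^r]$. The only nonzero one is
$\cO_{U_{k-1}}\ox\delta_w$, in degree $n$, where
$\delta_w=\bigotimes_r\kk[w^r,1/w^r]/\kk[w^r]$. Hence
\[
H_{Z_i}^{q+1}(Y,\cO)\cong H^{q+1-n}(U_{k-1},\cO)\ox\delta_w .
\]
As $\delta_w$ is free of rank one over $\kk[\del_w]$, this module has rank
$h_{k-1}^{\,q+1-n}$. Tensoring the exact sequence with $\Frac\Lambda_k$ gives
\eqref{eq:recursion}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Injectivity property}\label{sec:inj}
Fix $k$, write $D=D_k$, and let $\fm\subset R_k$ be the ideal of the origin. The
module $\delta=D/D\fm$ is free of rank one over $\Lambda$. A $D$-module is
\emph{supported at the origin} if each of its elements is killed by a power of
$\fm$. We use Kashiwara's lemma in the following form
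(\cite[Chapter 17]{Cou}, \cite[Theorem 1.6.1]{HTT}):
\begin{quote}
\emph{The functor $W\mapsto\delta\ox W$ is an equivalence from $\kk$-vector
spaces to $D$-modules supported at the origin.}
\end{quote}

The torsion elements of a $D$-module $M$ form a $D$-submodule $M_\tor$. Indeed,
if $\lambda\in\Lambda$ kills $v$ and $x$ is a coordinate, then
$[\lambda,x]\in\Lambda$, and so
$\lambda^2xv=x\lambda^2v+2[\lambda,x]\lambda v=0$.

\begin{defn}
A $D$-module $M$ is \emph{admissible} if $M/M_\tor$ is supported at the origin.
\end{defn}

\begin{prop}\label{prop:inj}\leavevmode
\begin{enumerate}[(1)]
\item Submodules, quotients and direct sums of admissible modules are admissible.
\item The functor $\Hom_D(-,\delta)$ is exact on admissible modules.
\item If $M$ is admissible and has finite rank, then
$\dim_\kk\Hom_D(M,\delta)=\rk M$.
\end{enumerate}
\end{prop}

\begin{proof}
Admissibility says that every $v\in M$ has $\fm^Nv\subset M_\tor$ for some $N$.
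This condition passes to submodules, quotients and direct sums, which gives (1).

Since $\delta$ is torsion-free, every map $M\to\delta$ factors through
$M/M_\tor$. For (2) we must extend to $M$ a map to $\delta$ defined on a submodule
$M'$. This is possible because $M'/M'_\tor\to M/M_\tor$ is an injection of modules
supported at the origin, and so splits by Kashiwara's lemma.

For (3), write $M/M_\tor\cong\delta\ox W$. Then $\rk M=\dim W$ and
$\Hom_D(M,\delta)\cong W^*$.
\end{proof}

\begin{lem}\label{lem:B}
The module $B_k$ is admissible.
\end{lem}

\begin{proof}
Every element of $B_k$ has the form $b=g/(l_1\cdots l_N)$, where $g\in R_k$ and
each $l_j$ is one of the linear forms $z_e^r$, repetitions being allowed. We show
by induction on $N\geq0$ that $\fm^{N+1}b\subset(B_k)_\tor$.

Suppose that $l_1,\dots,l_N$ do not span the space of linear forms. Then some
nonzero constant vector field kills all of them, and a power of it kills $g$. So
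$b$ is torsion.

Suppose that they do span. Then they generate $\fm$. So every element of $\fm b$
is a sum of fractions with only $N-1$ factors in the denominator, and the
inductive hypothesis applies. (If $N=0$ in this case, then $\fm=0$.)
\end{proof}

\begin{cor}\label{cor:bound}
$H_p(\Pch(k))=0$ for $p\neq0$, and $\dim H_0(\Pch(k))\leq(k-1)!$.
\end{cor}

\begin{proof}
Each $\bP_\circ^{k,q}$ is a submodule of a direct sum of copies of $B_k$. So the
terms, cocycles, coboundaries and cohomology of $\bP_\circ^k$ are all admissible.
By \eqref{eq:reduced}, Proposition \ref{prop:inj}(2) and
Proposition \ref{prop:model},
\[
H_p(\Pch(k))\cong\Hom_D\bigl(H^{p+(k-1)(n-1)}(U_k,\cO),\,\delta\bigr).
\]
Now apply Proposition \ref{prop:inj}(3) and Proposition \ref{prop:rank}.
\end{proof}

\begin{rem}
Some restriction like admissibility is necessary. In one variable, the module
$M=D/Dx\del$ contains $D\del/Dx\del\cong\delta$. But $\Hom_D(M,\delta)=0$, because
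$x\del$ acts injectively on $\delta$.
\end{rem}

\subsection{The pairing of residues and propagators}\label{sec:pairing}
Let $T_k$ be the set of sequences $a=(a_2,\dots,a_k)$ with $1\leq a_j<j$. It has
$(k-1)!$ elements. Write $a'\in T_{k-1}$ for $a$ with its last entry removed. To
$a$ we attach a cocycle $\Pi_a\in\bP_\circ^{k,(k-1)(n-1)}$ and a cycle
$\mu_a\in\Pch_0(k)$. For $k=1$ they are $1$ and the identity operation, and for
$k\geq2$ we set
\[
\Pi_a=\Pi_{a'}\,P_{a_kk},\qquad \mu_a=\mu_{a'}\bullet_{a_k}\mu .
\]

\begin{lem}\label{lem:pairing}
For $a,b\in T_k$ we have $\mu_a(\Pi_b)=\pm\eps$ if $a=b$, and $\mu_a(\Pi_b)=0$
otherwise.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. If $b_k\neq a_k$, then
$\Pi_b$ does not involve the edge $\{a_k,k\}$. Taking $\alpha=1$ and
$\beta=\Pi_b$, we get $\mu_a(\Pi_b)=0$ from \eqref{eq:mu} and (C1). If $b_k=a_k$,
take $\alpha=P_{a_kk}$ and $\beta=\Pi_{b'}$. Then $\mu(\alpha)=\eps$, and
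$\bar\beta=\Pi_{b'}$ because $\Pi_{b'}$ does not involve the label $k$. The claim
follows from (C2) and the inductive hypothesis for $\mu_{a'}(\Pi_{b'})$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Boundaries in $\Pch(k)$ vanish on cocycles of the model. So the $(k-1)!$ classes
$[\mu_a]$ are linearly independent, by Lemma \ref{lem:pairing}. By
Corollary \ref{cor:bound} they are a basis of $H(\Pch(k))$. Thus the operad
$H(\Pch)$ lies in degree zero, is generated by $[\mu]$, and has dimension $(k-1)!$
in arity $k$.

\emph{Skew-symmetry.} The transposition $\sigma\in S_2$ multiplies $P_{12}$ by
$(-1)^n$, contributes the Koszul sign $(-1)^{n-1}$, and fixes $\eps$. Hence
$(\sigma\mu)(P_{12})=-\mu(P_{12})$. Since $H(\Pch(2))$ is spanned by $[\mu]$, it
follows that $\sigma[\mu]=-[\mu]$.

\emph{The Jacobi identity.} We now have a surjection $\mathcal F\to H(\Pch)$ from
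the free operad on one skew-symmetric bracket. The space $\mathcal F(3)$ has the
basis
\[
[[1,2],3],\qquad[[2,3],1],\qquad[[3,1],2],
\]
while $H(\Pch(3))$ has dimension two. So the kernel in arity three is an
$S_3$-stable line. The $3$-cycles are commutators in $S_3$, and therefore act
trivially on this line. They permute the basis cyclically, so the line is spanned
by the sum of the three basis vectors. This is the Jacobi identity for $[\mu]$.

We obtain a surjective map of operads $\Lie\to H(\Pch)$. Both sides have dimension
$(k-1)!$ in each arity $k\geq1$, so it is an isomorphism.
\end{proof}

\end{document}
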